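# Long-time asymptotics for the defocusing Hirota equation and the AKNS hierarchy on a finite-genus background: sharp uniform rates and higher Painlevé transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of Schwartz perturbations of finite-genus solutions for every flow of the defocusing AKNS hierarchy. Eigenvalues, edge resonances and coalescing saddle points are all allowed. The solution approaches a modulated finite-genus multisoliton uniformly in $x\in\mathbb R$. The error is $O(t^{-1/N_*}(\log t)^{1+1/N_*})$, where $N_*$ is the highest order of a stationary point, and this rate is sharp, including the logarithm. Near every ray we also find the next term. At stationary points of odd order it is given by the Painlevé II hierarchy. For the Hirota equation on a genus-$n$ background, exactly $2n+2$ ratios $\alpha/\beta$ produce a front of amplitude $t^{-1/5}$, governed by a fourth-order Painlevé equation.

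**Keywords.** Hirota equation; AKNS hierarchy; finite-genus background; Riemann–Hilbert problem; Painlevé II hierarchy.

**Mathematics Subject Classification.** 35Q15, 35Q55, 37K15, 35B40, 34M55.

## 1. Introduction

We study the Cauchy problem for the defocusing Hirota equation
$$iq_t+\alpha(q_{xx}-2|q|^2q)+i\beta(q_{xxx}-6|q|^2q_x)=0 \tag{1.1}$$
and, more generally, for the AKNS flow of any order $m\ge2$. This flow is the compatibility condition of
$$\Psi_x=(-iz\sigma_3+Q)\Psi,\qquad \Psi_t=\mathbb T\Psi,\qquad Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix}. \tag{1.2}$$
Here $\mathbb T$ is the usual AKNS polynomial, which for $q=0$ equals $-iP(z)\sigma_3$, with
$$P(z)=\sum_{\ell=2}^m2^{\ell-1}\alpha_\ell z^\ell,\qquad \alpha_\ell\in\mathbb R,\quad \alpha_m\ne0.$$
Equation (1.1) corresponds to $P=2\alpha z^2+4\beta z^3$. As $x\to\pm\infty$, the solution approaches an algebro-geometric solution $q^{(AG)}$ associated with the curve
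$$w^2=\prod_{j=0}^n(z-E_j)(z-\widehat E_j),\qquad E_0<\widehat E_0<\dots<E_n<\widehat E_n,\qquad w\sim z^{n+1}.$$

Kamvissis and Teschl [9] and Mikikits-Leitner and Teschl [10] adapted the Deift–Zhou method [7] to finite-gap backgrounds, and found a ray-dependent phase shift for the Toda and KdV equations. Fan, Li, Yang and Zhang [2] treated the defocusing NLS equation, including transitions of size $t^{-1/3}$ at the branch points. Luo, Yan and Zhang [1] stated the corresponding theorem for (1.1) and suggested an extension to the hierarchy. Fan, Li and Yang [3] treated the mKdV equation, including the collision of two symmetric saddle points at the origin. Transitions on constant and step-like backgrounds appear in [4, 5, 6]. On the zero background, stationary points of higher order were studied by Do [11] and by Huang and Zhang [12].

The results of [1, 2, 3] have three limitations.

- They assume a compactly supported perturbation, generic branch points and no eigenvalues.
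- They do not treat several saddle points meeting at one branch point. This case is excluded by hypothesis in [1].
- They give no estimate uniform in $x$. The reflection coefficient has modulus one at a generic branch point, which is the mechanism behind the collisionless shock of KdV [8].

We remove all three, for the whole hierarchy.

The uniform estimate uses no local parametrix. We express $q$ through the minimum of a nonnegative quadratic form and bound this minimum with an explicit test function. The left and right scattering problems then give opposite inequalities. Forms of this kind and their duality were used in inverse scattering by Volberg and Yuditskii [14] and in [15], and complementary variational bounds go back to Prager and Synge [16]. The new ingredient is a test function that works uniformly in $x$ at every degenerate point. The correction terms are obtained by the $\bar\partial$ version [17] of the steepest descent method for Riemann–Hilbert (RH) problems.

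### 1.1 Main results

Let $G_j=(E_j,\widehat E_j)$ be the *gaps*, and call their endpoints *edges*. The set $\Sigma=\mathbb R\setminus\bigcup G_j$ is the union of the *bands*. Put $\Omega=\mathbb C\setminus\Sigma$.

Let $f,g$ be the Abelian integrals on $\mathbb C\setminus\bigcup\overline{G_j}$ such that $wf'$ and $wg'$ are polynomials and
$$f=z+O(z^{-1}),\qquad g=P(z)+O(z^{-1}),\qquad \int_{G_j}df_+=\int_{G_j}dg_+=0 .$$
Both are real on $\Sigma$, and $f'>0$ there. The phase is $\Theta=xf+tg$.

**Definition 1.1.** The *velocity* is the continuous function
$$V=-g'/f'\ \text{ on }\Sigma,\qquad V=-\operatorname{Im}g_+/\operatorname{Im}f_+\ \text{ on the gaps}.$$
A point $z_0\in\Sigma$ is *stationary* for the ray $x=\xi t$ if $V(z_0)=\xi$. Its *order* $N(z_0)\ge2$ and its coefficient $b\neq0$ are defined by
$$V(z_0)-V(z)\sim b\,(f(z)-f(z_0))^{N(z_0)-1},\qquad \Sigma\ni z\to z_0 .$$
We put $N_*=\max_\Sigma N$ and $\Sigma_\xi=\{z\in\Sigma:V(z)>\xi\}$.

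As in [1], existence of the solution is a hypothesis. It is our only one.

**Assumption 1.2.** The function $q$ solves the flow, and $q-q^{(AG)}\in C^1([0,\infty);\mathcal S(\mathbb R))$.

The background has real phases $\phi_0,\dots,\phi_n$. The scattering data, defined in Section 2.2, are a reflection coefficient $r$ on $\Sigma$, finitely many eigenvalues $\lambda_l$ in the gaps, and norming constants $c_l>0$. An edge $E$ is *generic* if $|r(E)|=1$.

For $\xi\in\mathbb R$, put $\mu=\mu_\xi=1-|r|^2\mathbf 1_{\Sigma_\xi}$ and
$$\delta(z)=\frac{w(z)}{2\pi i}\Big[\int_\Sigma\frac{\log\mu(s)\,ds}{w(s)(s-z)}+\sum_{j=0}^n\int_{G_j}\frac{i\delta_j\,ds}{w_+(s)(s-z)}\Big]. \tag{1.3}$$
The real numbers $\delta_j$ are fixed by $\delta(\infty)=0$. Set
$$\gamma_j=\phi_j+2\Theta(E_j),\quad \tau_l=c_le^{-2\operatorname{Im}\Theta_+(\lambda_l)},\quad \tilde\gamma_j=\gamma_j-\delta_j,\quad \tilde\tau_l=\tau_le^{-2\operatorname{Re}\delta_+(\lambda_l)}. \tag{1.4}$$
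With the explicit matrix $B$ of (2.3), the leading term is
$$q^{(\xi)}(x,t)=2i\lim_{z\to\infty}zB_{12}(z;\tilde\gamma,\tilde\tau).$$
It is the background with shifted phases, carrying one dark soliton for each eigenvalue.

**Theorem 1.3 (the whole line).**

(a) We have $3\le N_*\le2m-1$, and for large $t$
$$\sup_{x\in\mathbb R}\big|q(x,t)-q^{(x/t)}(x,t)\big|\le C\,t^{-1/N_*}(\log t)^{1+1/N_*}. \tag{1.5}$$

(b) Suppose that a generic edge has order $N_*$ and that the other stationary points of its ray have lower order. Then the reverse of (1.5) holds for large $t$, with some constant $c>0$.

(c) For every background, every edge $E$ and every $m$, there is a flow of order $m$ with $N(E)=2m-1$. It is unique up to a constant factor, and $E$ is the only stationary point of its ray.

To describe the next term, fix $\xi_0$ and take $\delta$ and $B=B(\cdot\,;\tilde\gamma,\tilde\tau)$ for $\xi=\xi_0$. Let $z_\nu$ be the stationary points of this ray, with orders $N_\nu$ and coefficients $b_\nu$. Put
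$$\varsigma_\nu=\operatorname{sgn}b_\nu,\quad T_\nu=(2^{1-N_\nu}|b_\nu|t)^{1/N_\nu},\quad s_\nu=\frac{x-\xi_0t}{T_\nu},\quad (A_\nu,\tilde A_\nu)=\lim_{\Sigma\ni z\to z_\nu}\frac{(B_{11},B_{12})}{\sqrt{f'}},$$
$$\rho_\nu=T_\nu^{-i\varkappa_\nu}\lim_{\Sigma\ni z\to z_\nu}r\,e^{\delta_++\delta_--2i\Theta}\,|f(z)-f(z_\nu)|^{-i\varkappa_\nu}.$$
Here $\varkappa_\nu=0$ for odd $N_\nu$, and $\varkappa_\nu=-\varsigma_\nu\pi^{-1}\log(1-|r(z_\nu)|^2)$ for even $N_\nu$. Let $\epsilon_\nu=1/2$ at an edge and $\epsilon_\nu=1$ otherwise.

The model problem of Section 4.2 assigns two numbers $\mathsf q,\mathsf h$ to the parameters $(N,\varsigma,\rho,s)$. For $N=2$ it is the parabolic cylinder model. For odd $N$,
$$\mathsf q=-\frac{\rho}{|\rho|}\,y_N(\varsigma s;|\rho|),\qquad \mathsf h=-\frac\varsigma2\int_{\varsigma s}^\infty y_N(s';|\rho|)^2\,ds', \tag{1.6}$$
and both vanish if $\rho=0$. The function $y_N$ is the Ablowitz–Segur ($|\rho|<1$) or Hastings–McLeod ($|\rho|=1$) solution of the member of order $N-1$ of the Painlevé II hierarchy [13]. The first two equations are
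$$y_3''=sy_3+2y_3^3,\qquad y_5''''-10y_5^2y_5''-10y_5(y_5')^2+6y_5^5+sy_5=0 .$$

**Theorem 1.4 (every ray).** Let $N=\max N_\nu$. Uniformly for $|x-\xi_0t|\le Ct^{1/N}$,
$$q=q^{(\xi_0)}+\sum_\nu\frac{\epsilon_\nu}{T_\nu}\Big(\mathsf q_\nu A_\nu^2+\overline{\mathsf q_\nu}\,\tilde A_\nu^2+4\mathsf h_\nu A_\nu\tilde A_\nu\Big)+O(t^{-2/N}\log t). \tag{1.7}$$
At a generic edge, $|A_\nu\tilde A_\nu|\asymp1$ and the corresponding term equals
$$-\frac{\varsigma_\nu A_\nu\tilde A_\nu}{T_\nu}\Big(y_{N_\nu}(\varsigma_\nu s_\nu;1)+\int_{\varsigma_\nu s_\nu}^\infty y_{N_\nu}(s;1)^2ds\Big). \tag{1.8}$$
If the ray has no stationary point, then $q-q^{(\xi_0)}=O(t^{-\infty})$ on it. The estimates are uniform for $\xi_0$ in compact sets on which no order exceeds $2$.

For (1.1) we may take $\beta>0$, by reflecting $x$.

**Theorem 1.5 (the Hirota equation).** The velocity $V$ increases strictly from $-\infty$ to a maximum $\xi_*=V(z_*)$, and then decreases strictly to $-\infty$. The terms of (1.7) are as follows.

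- **Behind the front, $\xi_0<\xi_*$.** The equation $V=\xi_0$ has two roots $z_1<z_2$, and $\Sigma_{\xi_0}=(z_1,z_2)\cap\Sigma$. A root in a gap contributes nothing. A root inside a band has order $2$ and contributes a $t^{-1/2}$ term. A root at an edge has order $3$ and contributes a $t^{-1/3}$ term.
- **Ahead of the front, $\xi_0>\xi_*$.** Here $\delta=0$ and the error is $O(t^{-\infty})$.
- **At the front, $\xi_0=\xi_*$.** If $z_*$ lies in a gap, it contributes nothing. Inside a band it has order $3$. At an edge it has order $5$, and it contributes a $t^{-1/5}$ term in the region $|x-\xi_*t|\le Ct^{1/5}$.

The point $z_*$ is an edge for exactly $2n+2$ real values of $\alpha/\beta$. For these values $N_*=5$, and for all others $N_*=3$.

**Remark 1.6.** Theorem 1.5 also corrects the region diagram of [1]. That paper asserts that there are always two distinct real saddle points, and it places all large $\xi$ in the Zakharov–Manakov region. In fact the two points merge at $\xi_*$, and there is none for larger $\xi$.

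For example, take the single gap $(-1,1)$. Then $f=w$, $g=\alpha(2zw+1)+\beta(4z^2+2)w$, and on $\Sigma$
$$V=-\alpha(4z-2/z)-\beta(12z^2-6).$$
For $\alpha=4\beta$ this gives $2\beta-V=4\beta(z+1)^2(3z-2)/z$. So the edge $-1$ has order $5$, with $\xi_*=2\beta$ and $T=(5\beta t/16)^{1/5}$.

For $N=2$ our remainder has a logarithm that is absent from the statement in [1]. In the zones between the windows of Theorem 1.4 and the Zakharov–Manakov sectors, we obtain the leading term and the bound (1.5), but not the profile of the correction.

Section 2 contains the scattering theory and the geometry of the phase. Section 3 proves the variational bound. Section 4 carries out the steepest descent analysis, and Section 5 completes the proofs.

## 2. Preliminaries

We write $M_1,M_2$ for the columns of a matrix, $\dagger$ for the conjugate transpose, and $u^*(z)=\overline{u(\bar z)}$. If $M=I+M^{[1]}/z+O(z^{-2})$ has determinant one and satisfies $M=\sigma_1M^*\sigma_1$, then
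$$H[M]:=-iM^{[1]}\sigma_3$$
is Hermitian.

On each band we use the coordinate $p=f(z)$. The functions $z$, $g$ and $V|_\Sigma$ continue analytically in $p$ past the ends of the band. At an edge $E$ we write $k=p-f(E)$. Then $|k|\asymp|z-E|^{1/2}\asymp|f'|^{-1}$, and $\Theta-\Theta(E)$ is odd in $k$.

### 2.1 Algebro-geometric solutions and solitons

For $\gamma\in(\mathbb R/2\pi\mathbb Z)^{n+1}$, there is a unique matrix $B^0(z;\gamma)$ that is analytic off the closed gaps, equals $I$ at infinity, is $O(|z-E|^{-1/4})$ at the edges, and satisfies
$$B^0_+=B^0_-J(\gamma_j)\ \text{ on }G_j,\qquad J(\gamma)=\begin{pmatrix}0&-ie^{-i\gamma}\\-ie^{i\gamma}&0\end{pmatrix}. \tag{2.1}$$
It is given by theta functions and is smooth in $\gamma$; see [18] and [1, §2]. It has determinant one, and $B^0(z)^{-1}=\sigma_3B^0(\bar z)^\dagger\sigma_3$. With $\gamma$ from (1.4), the matrix $\Psi^{(AG)}=B^0e^{-i\Theta\sigma_3}$ solves (1.2) for $q^{(AG)}=2H[B^0]_{12}$.

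Solitons are added by allowing a simple pole of the first column on the upper bank of a gap:
$$\operatorname{Res}_{\lambda_l+i0}M_1=-e^{i\gamma_j}\tau_l\,M_2(\lambda_l+i0),\qquad \lambda_l\in G_j,\quad\tau_l>0. \tag{2.2}$$
Let $\mathbf b$ be the matrix with columns $\mathbf b_l=B^0_2(\lambda_l+i0)$. Let $\boldsymbol\lambda$ and $\boldsymbol\tau$ be the diagonal matrices with entries $\lambda_l$ and $\tau_l$. Define
$$\mathcal K_{ll'}=\lim_{z\to\lambda_{l'}+i0}\frac{\mathbf b_l^\dagger\sigma_3B^0_2(z)}{i(z-\lambda_l)},\qquad B(z;\gamma,\tau)=\Big[I+i\,\mathbf b(\boldsymbol\tau^{-1}+\mathcal K)^{-1}(z-\boldsymbol\lambda)^{-1}\mathbf b^\dagger\sigma_3\Big]B^0(z). \tag{2.3}$$

**Lemma 2.1.** The matrix $B$ satisfies (2.1) and (2.2), and has the determinant and symmetry of $B^0$. Uniformly in $(\gamma,\tau)$,
$$B=O(|f'|^{1/2})\ \text{near }\Sigma,\qquad B=I+O(z^{-1}),\qquad \tau_l|B_2(\lambda_l+i0)|^2=O(1).$$
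The first bound also holds for the derivatives of $B$ in $\gamma_j$ and $\log\tau_l$.

*Proof.* Solutions of the $x$-equation satisfy
$$\partial_x\big(\psi(\lambda)^\dagger\sigma_3\psi(z)\big)=-i(z-\bar\lambda)\psi(\lambda)^\dagger\psi(z).$$
Hence $\mathcal K$ is the Gram matrix in $L^2(0,\infty)$ of the decaying background solutions with initial values $\mathbf b_l$. These are linearly independent, so $\mathcal K\ge c>0$ by compactness in $\gamma$. It follows that $(\boldsymbol\tau^{-1}+\mathcal K)^{-1}$ and $\boldsymbol\tau^{-1}(\boldsymbol\tau^{-1}+\mathcal K)^{-1}$ are bounded.

Let $\mathbf y_l$ be the columns of $\mathbf b(\boldsymbol\tau^{-1}+\mathcal K)^{-1}$. The symmetry gives $\mathbf b_l^\dagger\sigma_3B^0(\lambda_l+i0)=(ie^{i\gamma_j},0)$. So the residue of $B_1$ is $-e^{i\gamma_j}\mathbf y_l$, while $B_2(\lambda_l+i0)=\mathbf y_l/\tau_l$. This proves (2.2) and the bounds. The determinant and the symmetry follow from Liouville's theorem. ∎

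### 2.2 Jost functions

Define
$$\Psi^\pm(x)=\Psi^{(AG)}(x)+\int_{\pm\infty}^x\Psi^{(AG)}(x)\Psi^{(AG)}(y)^{-1}(Q-Q^{(AG)})(y)\,\Psi^\pm(y)\,dy .$$
These matrices solve both equations of (1.2). They inherit from $\Psi^{(AG)}$ its symmetry and its gap jump $J(\phi_j)$. The columns $\Psi_1^-,\Psi_2^+$ are analytic in $\mathbb C^+$, and the other two in $\mathbb C^-$. Put
$$a=\det(\Psi_1^-,\Psi_2^+),\qquad r=\frac{\det(\Psi_2^+,\Psi_2^-)}{\det(\Psi_1^+,\Psi_2^-)} .$$
Both are independent of $(x,t)$, and $1-|r|^2=|a|^{-2}$ on $\Sigma$. By the gap jump, $a$ continues analytically to $\Omega$, with $a^*=a$.

**Lemma 2.2.**

(i) On each closed band, $r$ and $a/f'$ are smooth in $p$. All derivatives of $r$ decay rapidly at infinity.

(ii) At a generic edge $|a|\asymp|k|^{-1}$. At any other edge $a$ is smooth and nonzero.

(iii) At an edge of $G_j$, the function $e^{i\phi_j}r$ extends smoothly through $k=0$ and turns into its conjugate under $k\mapsto-k$. At a generic edge its value is $\iota$, where $\iota=1$ at $\widehat E_j$ and $\iota=-1$ at $E_j$.

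(iv) The zeros $\lambda_l$ of $a$ are finite in number, simple, and lie in the gaps. At $\lambda_l+i0$,
$$\Psi_1^-/a'=-e^{i\phi_j}c_l\Psi_2^+,\qquad c_l=\|\Psi_2^+\|_{L^2(\mathbb R)}^{-2}.$$

*Proof.* Away from the edges, the gauge transformation by $B^0$ turns the $x$-equation into a Zakharov–Shabat system with spectral parameter $f$. Its potential $(B^0)^{-1}(Q-Q^{(AG)})B^0$ is Schwartz in $x$ and analytic in $z$, also at infinity. The classical Volterra estimates [19] give smoothness, rapid decay of $r$, and expansions in powers of $1/z$.

Near an edge, $k$ maps $\Omega$ onto an upper half-neighborhood of $0$. The normalized Volterra kernel for $\Psi_2^+$ has the form
$$k^{-1}\big[K_1(k)e^{2ik(y-x)}+K_2(k)\big].$$
Here $K_1,K_2$ are analytic in $k$ and bounded in $(x,y)$, and the bracket vanishes at $k=0$. So every $k$-derivative of the kernel grows at most polynomially in $y-x$. The same holds for $\Psi_1^-$. Therefore $\psi^+=(\iota k)^{1/2}\Psi_2^+$ and $\psi^-=(\iota k)^{1/2}\Psi_1^-$ are smooth on a closed upper half-disc.

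Continuing through the gap, we find on the band
$$\Psi_1^+=\iota e^{i\phi_j}|k|^{-1/2}\psi^+(-k),\qquad \Psi_2^-=\iota e^{-i\phi_j}|k|^{-1/2}\psi^-(-k). \tag{2.4}$$
Thus
$$a=\frac{\det(\psi^-(k),\psi^+(k))}{\iota k},\qquad e^{i\phi_j}r=\iota\,\frac{\det(\psi^+(k),\psi^-(-k))}{\det(\psi^+(-k),\psi^-(-k))}.$$
The identity $\bar r=\det(\Psi_1^-,\Psi_1^+)/a$ shows that $k\mapsto-k$ conjugates the last expression. Since $|a|\ge1$, the function $\det(\psi^-,\psi^+)$ has at most a simple zero at $k=0$. This proves (i)–(iii), and it shows that zeros of $a$ do not accumulate at an edge.

The zeros are real by self-adjointness. At a zero, write $\Psi_1^-=\kappa\psi$ with $\psi=\Psi_2^+$. The Wronskian identity gives $a'=-2i\kappa\int\psi_1\psi_2\,dx$. The symmetry and the gap jump give $\psi_1=-ie^{-i\phi_j}\bar\psi_2$. Hence $a'=-\kappa e^{-i\phi_j}\|\psi\|^2$, which is (iv). ∎

### 2.3 Two dual Riemann–Hilbert problems

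Let $M=(\Psi_1^-/a,\Psi_2^+)e^{i\Theta\sigma_3}$ in $\mathbb C^+$ and $M=(\Psi_1^+,\Psi_2^-/a)e^{i\Theta\sigma_3}$ in $\mathbb C^-$. Then $q=2H[M]_{12}$, and $M=O(|z-E|^{-1/4})$ at the edges. It solves the following problem.

**RH problem 2.3.**

1. $M$ is analytic in $\mathbb C\setminus\mathbb R$, and $M=I+M^{[1]}/z+O(z^{-2})$.
2. On the gaps, $M$ satisfies (2.1) and (2.2) with $\gamma,\tau$ from (1.4).
3. On $\Sigma$, we have $(M_{1+},M_{2-})=(M_{1-},M_{2+})W^{\mathsf T}$, where
$$W=I-K,\qquad K=\begin{pmatrix}0&\bar R\\R&0\end{pmatrix},\qquad R=re^{-2i\Theta}.$$

Note that $W\ge0$.

The linear system for the $\delta_j$ in (1.3) is uniquely solvable, because a nonzero polynomial of degree at most $n$ cannot vanish in all $n+1$ gaps. We have $\delta^*=-\delta$, and
$$\delta_+-\delta_-=\log\mu\ \text{ on }\Sigma,\qquad \delta_++\delta_-=i\delta_j\ \text{ on }G_j.$$
Therefore
$$M^\circ=B(z;\tilde\gamma,\tilde\tau)\,e^{\delta\sigma_3}$$
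solves RH problem 2.3 with $W$ replaced by $\mu I$, and $q^{(\xi)}=2H[M^\circ]_{12}$.

The function $\operatorname{sgn}(\operatorname{Im}z)\operatorname{Re}\delta$ is the Poisson integral in $\Omega$ of $\frac12\log\mu\in[-\log|a|,0]$. Hence, uniformly in $\xi$,
$$|e^{\pm\delta}|\le C|f'|\quad\text{near }\Sigma. \tag{2.5}$$

The *dual* of $M$ is $\widehat M=\sigma_1Ma^{\pm\sigma_3}\sigma_1$ in $\mathbb C^\pm$. It is also $O(|z-E|^{-1/4})$ at the edges. By direct substitution, it solves RH problem 2.3 with the data
$$\widehat\gamma=-\gamma,\qquad \widehat\tau_l=\frac1{\tau_la'(\lambda_l)^2},\qquad \widehat R=-\bar r\,\frac{a_+}{a_-}\,e^{2i\Theta}.$$
The dual of $M^\circ$ has the same $\widehat\gamma,\widehat\tau$, and the weight $(1-|r|^2)/\mu=1-|r|^2\mathbf 1_{\Sigma\setminus\Sigma_\xi}$. So duality reverses the sign of the phase and replaces $\Sigma_\xi$ by its complement. The contribution of $a$ cancels in the difference, and
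$$H[\widehat M]-H[\widehat{M^\circ}]=-\sigma_1\big(H[M]-H[M^\circ]\big)\sigma_1. \tag{2.6}$$

### 2.4 Stationary points and the signature table

The function $F(z;\xi)=w(\xi f'+g')$ is a polynomial of degree $n+m$. Its zeros on $\Sigma$ are the stationary points. A zero of multiplicity $h$ has order $h+1$ inside a band, and order $2h+1$ at an edge.

**Lemma 2.4.** The number of zeros of $F$ on $\Sigma$, counted with multiplicity, plus the number of roots of $V=\xi$ in the gaps, is at most $m-1$.

*Proof.* The function $\operatorname{Im}(\xi f+g)_+$ vanishes at both ends of $G_j$ and at each root of $V=\xi$ in $G_j$. By Rolle's theorem, $F$ has at least one more zero in $G_j$ than there are such roots. There are $n+1$ gaps. ∎

Let $\xi=x/t$. We call the edges, the zeros of $dV/dp$ on $\Sigma$ and the stationary points *nodes*. Their number is bounded independently of $\xi$. For $p$ in the vertical strip over a band, let $d(p)$ be the smaller of $1$ and the distance from $\operatorname{Re}p$ to the nodes. Define the lenses
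$$\Lambda=\{|\operatorname{Im}p|\le c_0d(p)\}.$$

**Lemma 2.5.** If $c_0$ is small, then uniformly in $\xi\in\mathbb R$,
$$\operatorname{sgn}\big(\xi-V(\operatorname{Re}p)\big)\,\frac{\operatorname{Im}\Theta}{\operatorname{Im}p}\ge c\,t\,d^{N_*-1}\quad\text{in }\Lambda .$$

*Proof.* We have $d\Theta/dp=t(\xi-V)$. The fixed analytic function $\dot V=dV/dp$ has finitely many real zeros, each of multiplicity at most $N_*-2$. At infinity it behaves like a nonzero multiple of $p^{m-2}$.

Put $p_1=\operatorname{Re}p$. Then $|\dot V(p_1)|\ge cd^{N_*-2}$, and $|\dot V|\asymp|\dot V(p_1)|$ on a disc of radius comparable to $d$ about $p_1$. Between nodes, $\xi-V$ is monotone and nonzero, so $|\xi-V(p_1)|\ge cd|\dot V(p_1)|$. On the other hand, $|V(p)-V(p_1)|\le Cc_0d|\dot V(p_1)|$ in $\Lambda$. Integration from $p_1$ to $p$ gives the claim. ∎

We shall use *almost analytic extensions* of smooth functions of $p$, that is, extensions whose $\bar\partial$-derivative is $O(|\operatorname{Im}p|^h)$ for every $h$. For $r$, the extension and these bounds are taken to decay rapidly at infinity.

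## 3. Long-time asymptotics on the whole line

In this section $\xi=x/t$, and all constants are independent of $x$ and $t$. We prove the following inequality between Hermitian matrices.

**Proposition 3.1.** For large $t$,
$$H[M]\le H[M^\circ]+Ct^{-1/N_*}(\log t)^{1+1/N_*}I .$$
The same holds for the dual pair.

### 3.1 A minimum principle

Fix a unit row vector $e=(e_1,e_2)$. Define scalar functions $u,v$ by
$$eM=(v,u)\ \text{ in }\mathbb C^+,\qquad eM=(u,v)\ \text{ in }\mathbb C^-.$$
Define $u^\circ,v^\circ$ from $M^\circ$ in the same way. A capital letter denotes the pair of boundary values, as in $U=(u_-,u_+)^{\mathsf T}$. On $\Sigma$ we then have $(v_+,v_-)^{\mathsf T}=WU$.

Call $\tilde u$ *admissible* if it has the following properties, which $u$ has.

- It is analytic in $\mathbb C^\pm$ and continuous up to $\mathbb R$, except for $O(|z-E|^{-1/4})$ singularities at the edges.
- It satisfies $\tilde u_+=-ie^{-i\gamma_j}\tilde u_-$ on $G_j$.
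- It equals $e_2+\tilde u^{(+)}/z+O(z^{-2})$ in $\mathbb C^+$ and $e_1+\tilde u^{(-)}/z+O(z^{-2})$ in $\mathbb C^-$.

Define
$$\mathcal Q_W(\tilde u)=\lim_{\varrho\to\infty}\Big[\int_{\Sigma\cap[-\varrho,\varrho]}\!\langle W\tilde U,\tilde U\rangle dz-2\varrho\Big]+2\pi\sum_l\tau_l|\tilde u_+(\lambda_l)|^2+2\pi\operatorname{Im}\big(\bar e_1\tilde u^{(-)}-\bar e_2\tilde u^{(+)}\big).$$

**Lemma 3.2.** For every admissible $\tilde u$,
$$2\pi\,eH[M]e^\dagger=\mathcal Q_W(u)\le\mathcal Q_W(\tilde u).$$
Moreover, $2\pi\,eH[M^\circ]e^\dagger=\mathcal Q_{\mu I}(u^\circ)$.

*Proof.* Put $\Phi=\operatorname{sgn}(\operatorname{Im}z)\,v\,\tilde u^*$. The gap relations show that $\Phi$ is meromorphic in $\Omega$. Its residues are $i\tau_lu_+\overline{\tilde u_+}(\lambda_l)$, its jump on $\Sigma$ is $\langle WU,\tilde U\rangle$, and its edge singularities are integrable. Cauchy's theorem gives
$$\int_{\Sigma\cap[-\varrho,\varrho]}\langle WU,\tilde U\rangle dz+2\pi\sum_l\tau_lu_+\overline{\tilde u_+}(\lambda_l)=-\oint_{|z|=\varrho}\Phi\,dz. \tag{3.1}$$

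For $\tilde u=u$, the real part of the right side is $2\varrho+o(1)$. So only the last term of $\mathcal Q_W(u)$ survives, and it equals $2\pi eH[M]e^\dagger$. The same computation applies to $u^\circ$, because $\delta$ cancels in $v^\circ u^{\circ*}$.

Now apply (3.1) with $h=\tilde u-u$ in place of $\tilde u$. The right side tends to $-i\pi(e_1\overline{h^{(-)}}-e_2\overline{h^{(+)}})$. Twice its real part cancels the change in the last term of $\mathcal Q_W$. Hence
$$\mathcal Q_W(\tilde u)-\mathcal Q_W(u)=\int_\Sigma\langle W(\tilde U-U),\tilde U-U\rangle dz+2\pi\sum_l\tau_l|h_+(\lambda_l)|^2\ge0 .\qquad∎$$

We need the following facts about $M^\circ$, which come from Lemma 2.1 and (2.5):
$$\mu|U^\circ|^2=|eB|^2\le Cf',\qquad \mu|U^\circ|^2=1+O(z^{-1}),\qquad \tau_l|u^\circ_+(\lambda_l)|^2\le C, \tag{3.2}$$
and $|M^\circ|\le Cd^{-3}$ in $\Lambda$. The quantities in (3.2) are unchanged by duality when $e$ is replaced by $e\sigma_1$. The last bound also holds for the dual, by (2.5) and Lemma 2.2. The argument below therefore applies to both pairs.

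### 3.2 A multiplier that vanishes at the nodes

Let
$$L=\lceil C_*\log t\rceil,\qquad \ell=(C_*'L/t)^{1/N_*},\qquad \varepsilon=L\ell\asymp t^{-1/N_*}(\log t)^{1+1/N_*},$$
where $C_*$ and $C_*'$ will be chosen in Section 3.3.

**Lemma 3.3.** There is a function $\omega=\omega^*$, analytic in $\Omega$, with the following properties.

(i) In each half-plane, $\omega=1+\omega^{(\pm)}/z+O(z^{-2})$ with $|\omega^{(\pm)}|\le C\varepsilon$.

(ii) On $\Sigma$, $|\omega|^2\le1+\varepsilon\,(c'z+C)/(1+z^2)$ for some real $c'=O(1)$. Also $|\omega(\lambda_l)|\le1+C\varepsilon$.

(iii) Both boundary values $\omega_\pm$ continue analytically to all of $\Lambda$, and there $|\omega_\pm|\le C_1^L\min(1,d/\ell)^L$. The constant $C_1$ is independent of $C_*$ and $C_*'$.

*Proof.* Regard the two half-lines of $\Sigma$ as one band through infinity. Given a node $z_0$, let $\tilde z$ be the increasing affine coordinate that puts the ends of its band at $\pm1$. Map the complement of this band onto the unit disc by $\varphi$, where
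$$\tilde z=-\tfrac12(\varphi+\varphi^{-1})\ \ \text{(bounded band)},\qquad \tilde z=\frac{2\varphi}{1+\varphi^2}\ \ \text{(unbounded band)}.$$
With $\chi=\operatorname{Re}\varphi_+(z_0)$, put
$$F_{z_0}=\frac{\varphi-\chi}{\tilde z-\tilde z_0},\qquad \omega=\prod_{\text{nodes }z_0}(1+\ell F_{z_0})^{-L}.$$

The function $\mathcal P=(1-\varphi^2)/(1-2\chi\varphi+\varphi^2)$ has positive real part in the disc and is imaginary on the circle. In the two cases, $F_{z_0}$ equals $\mathcal P-1$ and $\chi^2\mathcal P-\chi\varphi$ respectively. Thus $\operatorname{Re}F_{z_0}\ge-1$, so $\omega$ is analytic in $\Omega$ and (i) holds.

On its own band, $\operatorname{Re}F_{z_0}$ equals $-1$ or $-\chi/\tilde z$. Near the other bands $F_{z_0}$ is analytic and bounded. So on all of $\Sigma$,
$$\operatorname{Re}F_{z_0}=\frac{c_{z_0}z+O(1)}{1+z^2},$$
with $c_{z_0}$ real and bounded. Since $|1+\ell F_{z_0}|\ge1+\ell\operatorname{Re}F_{z_0}$, we obtain (ii).

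On its own band, $F_{z_0,\pm}=\operatorname{Re}F_{z_0}\pm i\Gamma$, where $\Gamma=\operatorname{Im}\varphi_+/(\tilde z-\tilde z_0)$ and $\operatorname{Im}\varphi_+\asymp dz/dp$. The first term continues to a bounded function on $\Lambda$. The logarithmic $p$-derivative of $\Gamma$ is $O(1/d)$. For small $c_0$, the continuation of $\Gamma$ therefore stays within an angle $\pi/4$ of the real axis, and
$$|1+\ell F_{z_0,\pm}|\ge c(1+\ell|\Gamma|)\quad\text{in }\Lambda.$$
If $z_0$ is the nearest node and $d<1$, then $|\Gamma|\ge c/d$. This gives (iii). ∎

The function $u'=\omega u^\circ$ is admissible. By (3.2), the principal value of $\int_\Sigma(c'z+C)(1+z^2)^{-1}\mu|U^\circ|^2dz$ is bounded. Hence (i), (ii) and (3.2) give
$$\mathcal Q_{\mu I}(u')\le\mathcal Q_{\mu I}(u^\circ)+C\varepsilon. \tag{3.3}$$

### 3.3 The oscillatory correction

Using the map $\varphi$ of the unbounded band, put
$$\Pi=(1+\varphi^2)\prod_l(\varphi-\varphi(\lambda_l)).$$
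This function is analytic in $\Omega$ and vanishes at each $\lambda_l$. Near $\Sigma$ it satisfies $|\Pi|\asymp(1+|z|)^{-1}$.

Let $Y$ be any of the following functions:
$$\frac{Ru'_-}{\Pi_+},\quad\frac{\bar Ru'_+}{\Pi_-},\quad \mu Ru'_-\overline{u'_+}\ \ \text{ on }\Sigma_\xi;\qquad Ru'_-\overline{u'_+}\ \ \text{ on }\Sigma\setminus\Sigma_\xi. \tag{3.4}$$
By Lemma 2.5, their exponential factors decay in the upper, lower, upper and lower half of $\Lambda$ respectively.

**Lemma 3.4.** Each $Y$ has an extension supported in that half of $\Lambda$. The extension vanishes at the nodes, decays rapidly at infinity, and satisfies
$$|\bar\partial Y|\le Ct^{-2}d^2(1+|z|)^{-4}.$$

*Proof.* Use $u^\circ_\mp=v^\circ_\pm/\mu$ and Schwarz reflection to express the factors coming from $M^\circ$ as boundary values from the required side. Continue these factors, $\Pi$ and $\omega_\pm$ analytically. Extend $r$, $\bar r$ and $|a/f'|^2$ almost analytically. Finally, multiply by a cutoff that is supported in $\Lambda$, equals $1$ for $|\operatorname{Im}p|\le c_0d/2$, and has gradient $O(1/d)$.

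For a fixed exponent $C_0$ and every $h$, we obtain
$$|\bar\partial Y|\le\frac{C_h\,d^{-C_0}}{(1+|z|)^4}\,C_1^{2L}\min(1,d/\ell)^L\,e^{-ct|\operatorname{Im}p|d^{N_*-1}}\Big(|\operatorname{Im}p|^h+\mathbf 1_{|\operatorname{Im}p|\ge c_0d/2}\Big).$$
We have $|\operatorname{Im}p|\le d$, and $C_1^{2L}$ is bounded by a fixed power of $t$. So the first term obeys the claimed bound once $h$ is large.

For the second term, put $\ell_1=\ell/(eC_1^2)$. If $d\le\ell_1$, then $(C_1^2d/\ell)^L=e^{-L}(d/\ell_1)^L$. If $d\ge\ell_1$, then $C_1^{2L}e^{-ctd^{N_*}}\le e^{-L}$ provided $C_*'$ is large. In both cases the product is at most $e^{-L}(d/\ell_1)^{C_0+2}$. Since $\ell_1\ge1/t$, the choice $C_*=C_0+4$ completes the proof. ∎

*Proof of Proposition 3.1.* Form a row $X$ whose second and first entries are the extensions of the first and second functions in (3.4). With $B^0=B^0(\cdot\,;\gamma)$, set
$$\mathcal C(z)=\frac1\pi\iint_\Lambda\frac{\bar\partial X(s)\,B^0(s)^{-1}}{z-s}\,dA(s)=O\Big(\frac{t^{-2}}{1+|z|}\Big).$$
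Then $X-\mathcal CB^0$ is analytic in $\mathbb C^\pm$ and has the gap jump (2.1). Let $h$ be $\Pi$ times its second entry in $\mathbb C^+$, and $\Pi$ times its first entry in $\mathbb C^-$. Then $h=O(z^{-2})$ and $h(\lambda_l)=0$.

The function $\tilde u=u'+h$ is admissible, and on $\Sigma$
$$\tilde U=U''+\eta,\qquad U''=(I+\mathbf 1_{\Sigma_\xi}K)U',\qquad |\eta|\le\frac{Ct^{-2}\sqrt{f'}}{1+z^2}.$$
Since $K^2=|r|^2I$, the vector $WU''$ equals $\mu U'$ on $\Sigma_\xi$. Off $\Sigma_\xi$ it equals $(I-K)U'$. By (3.2) it is $O(\sqrt{f'})$, so $\eta$ contributes $O(t^{-2})$ to $\mathcal Q_W(\tilde u)$. Moreover,
$$\langle WU'',U''\rangle=\mu|U'|^2\pm2\mu\operatorname{Re}\big(Ru'_-\overline{u'_+}\big),$$
with the plus sign on $\Sigma_\xi$. By Stokes' theorem and Lemma 3.4, the last term has integral $O(t^{-2})$. Therefore
$$\mathcal Q_W(\tilde u)=\mathcal Q_{\mu I}(u')+O(t^{-2}).$$
Lemma 3.2 and (3.3) now give $eH[M]e^\dagger\le eH[M^\circ]e^\dagger+C\varepsilon$ for every unit vector $e$. ∎

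## 4. Long-time asymptotics near a fixed ray

In this section $\delta$ and $B$ correspond to $\xi_0$, and $|x-\xi_0t|\le Ct^{1/N}$. If the ray has no stationary point, we take $x=\xi_0t$ and $N=2$.

### 4.1 The first transformation and the global parametrix

Put $\check M=Me^{-\delta\sigma_3}$ and $\mathcal R=Re^{\delta_++\delta_-}$. Then $\check M$ has the same gap jumps and residue conditions as $B$. On $\Sigma$ it satisfies $\check M_+\mathcal G_+=\check M_-\mathcal G_-$, where
$$(\mathcal G_+,\mathcal G_-)=\begin{cases}\left(\begin{pmatrix}1&0\\\overline{\mathcal R}&1\end{pmatrix},\begin{pmatrix}1&\mathcal R\\0&1\end{pmatrix}\right)&\text{on }\Sigma\setminus\Sigma_{\xi_0},\\[3mm]\left(\begin{pmatrix}1&-\mathcal R\\0&1\end{pmatrix},\begin{pmatrix}1&0\\-\overline{\mathcal R}&1\end{pmatrix}\right)&\text{on }\Sigma_{\xi_0}.\end{cases} \tag{4.1}$$

Consider an edge $E$ of $G_j$. If $\Sigma_{\xi_0}$ does not adjoin $E$, put $D=e^\delta$. If it does, put $D=e^\delta a^{\pm1}$ in $\mathbb C^\pm$. In both cases $D$ has no jump on the band near $E$, and $D_+D_-=e^{i\delta_j}$ on the gap. So $\log(D^2e^{-i\delta_j})$ is odd and analytic in a punctured $k$-disc. It grows at most logarithmically, so it is analytic at $k=0$ as well.

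On the band, $e^{\delta_++\delta_-}$ equals $D^2$ in the first case and $D^2a_-/a_+$ in the second. By Lemma 2.2, it follows that $\check M=O(|z-E|^{-1/4})$. Also, $e^{i\tilde\gamma_j}\mathcal R$ extends smoothly through $k=0$ and is conjugated by $k\mapsto-k$. Equivalently,
$$\mathcal G_\mp(-k)=J(\tilde\gamma_j)\,\mathcal G_\pm(k)\,J(\tilde\gamma_j)^{-1}. \tag{4.2}$$
At a generic edge, $a_-/a_+\to-1$. So at a generic stationary edge,
$$\rho_\nu=\mathcal R|_{k=0}=\iota\,\varsigma_\nu\,e^{-i\tilde\gamma_j}. \tag{4.3}$$

We now open lenses. Let $d_0$ be the smaller of $1$ and the distance from $\operatorname{Re}p$ to the stationary points in the same band. Put $\Lambda_0=\{|\operatorname{Im}p|<c_0d_0\}$, with $c_0$ small.

Extend the amplitude $re^{\delta_++\delta_-}$ almost analytically to $\Lambda_0$, preserving (4.2). Next to a point of even order this amplitude is not smooth. There we extend only $r$ and $1-|r|^2$, and use that $\delta$ is analytic in $\mathbb C^\pm$. Multiply the extension by an even cutoff in $\operatorname{Im}p$ with small fixed support, and extend $\overline{\mathcal R}$ by reflection.

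Let $\mathcal G=\mathcal G_\pm$ in $\Lambda_0\cap\mathbb C^\pm$, and $\mathcal G=I$ elsewhere. The exponentials in $\mathcal G$ are bounded by
$$\exp\big(-|\operatorname{Im}p|\,(ctd_0^{N-1}-2|x-\xi_0t|)\big)\le Ce^{-ct|\operatorname{Im}p|^N}.$$
Hence, for every $h$,
$$|\bar\partial\mathcal G|\le C_h\,t^{-h}|\operatorname{Im}p|^h(1+|z|)^{-h}. \tag{4.4}$$

The matrix $M^{(1)}=\check M\mathcal G$ has no jump on $\Sigma$. By (4.2) it keeps the gap jumps, including near the nonstationary edges. Its only other jumps lie on short segments issuing from the points $z_\nu$. The global parametrix is therefore $B$.

### 4.2 The model Riemann–Hilbert problem

Let $N\ge2$, $\varsigma=\pm1$, $s\in\mathbb R$ and $|\rho|\le1$, with $|\rho|<1$ if $N$ is even. Put $\varkappa=0$ for odd $N$ and $\varkappa=-\varsigma\pi^{-1}\log(1-|\rho|^2)$ for even $N$. For real $\zeta$ set
$$\vartheta=s\zeta+\varsigma\,\frac{2^{N-1}}N\zeta^N,\qquad \mathcal R=\rho|\zeta|^{i\varkappa}e^{-2i\vartheta}.$$
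Form $\mathcal G_\pm$ by (4.1), using the second line where $\varsigma\zeta^{N-1}<0$. Continue them analytically to the four thin sectors $0<\pm\operatorname{Im}\zeta<c_0|\operatorname{Re}\zeta|$.

**RH problem 4.1.** Find a bounded matrix $\mathsf m(\zeta)$, analytic off the four rays $|\operatorname{Im}\zeta|=c_0|\operatorname{Re}\zeta|$, with $\mathsf m=I+O(\zeta^{-1})$. On each ray, its value from inside the thin sector equals its value from outside times $\mathcal G_\pm$.

**Lemma 4.2.** This problem has a unique solution, which is bounded uniformly on compact sets of parameters.

*Proof.* Let $\mathsf n=\mathsf m\mathcal G_\pm^{-1}$ in the thin sectors, and $\mathsf n=\mathsf m$ elsewhere. Then $\mathsf n$ jumps only on $\mathbb R$, by $\mathcal G_-\mathcal G_+^{-1}$. The jump matrix of $\mathsf n\,(\varsigma\zeta)^{i\varkappa\sigma_3/2}$ is entire.

Take this last function as the unknown inside the unit disc, and $\mathsf m$ outside. The resulting problem has unimodular, piecewise smooth jumps that decay at infinity and satisfy the cyclic condition at each intersection. Such a problem is Fredholm of index zero [20]. It remains to exclude nonzero solutions that are $O(\zeta^{-1})$.

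For such a solution, $\int_{\mathbb R}\mathsf n_+\mathsf n_-^\dagger\,d\zeta=0$. The Hermitian part of $\mathcal G_-\mathcal G_+^{-1}$ is diagonal, with entries $1$ and $1-|\rho|^2$. Hence $\mathsf n=0$ if $|\rho|<1$.

Suppose $|\rho|=1$. Then $N$ is odd, and after conjugating by $\sigma_1$ we may take $\varsigma=1$. We obtain $\mathsf n_{2-}=0$, and then $\mathsf n_{1+}=0$ and $\mathsf n_{2+}=\mathcal R\,\mathsf n_{1-}$. So $\mathsf n_1$ continues from $\mathbb C^-$ to $\mathbb C^+$ as $\mathsf n_2/\mathcal R$. The continuation is bounded in a slightly rotated half-plane and decays superexponentially along one of its boundary rays. It therefore vanishes, and $\mathsf n=0$. Uniformity follows from continuity in the parameters. ∎

Define $\mathsf q$ and $\mathsf h$ by
$$H[\mathsf m]=\begin{pmatrix}\mathsf h&\mathsf q/2\\\bar{\mathsf q}/2&\mathsf h\end{pmatrix}.$$
The jumps of $\mathsf me^{-i\vartheta\sigma_3}$ do not depend on $s$. Liouville's theorem then gives
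$$\partial_s\mathsf m=-i\zeta[\sigma_3,\mathsf m]+\begin{pmatrix}0&\mathsf q\\\bar{\mathsf q}&0\end{pmatrix}\mathsf m,\qquad \partial_s\mathsf h=\tfrac12|\mathsf q|^2. \tag{4.5}$$

Let $N$ be odd, $\varsigma=1$ and $\rho<0$. Then $\mathsf me^{-i\vartheta\sigma_3}$ solves the RH problem for $\Psi$ in [13, §2], and we put $y_N(s;|\rho|)=\mathsf q$. By [13, Theorem 1.1], this function is real, has no real poles and decays rapidly as $s\to+\infty$. It solves the member of order $N-1$ of the Painlevé II hierarchy, with $s$ replaced by $(-1)^{(N+1)/2}s$. The same theorem gives
$$y_N(s;1)=O(|s|^{1/(N-1)}),\qquad s\to-\infty. \tag{4.6}$$
Also $\mathsf h\to0$ as $s\to+\infty$, since the contours can then be moved off the origin.

A constant diagonal conjugation changes the phase of $\rho$. Conjugation by $\sigma_1$ sends $(\varsigma,\rho,s)$ to $(-\varsigma,-\bar\rho,-s)$. Together with (4.5), these facts prove (1.6).

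### 4.3 Local parametrices

Near $z_\nu$ put $k=p-f(z_\nu)$ and $\zeta=T_\nu k$. Then
$$\Theta=\Theta(z_\nu)+\vartheta(\zeta)+O(T_\nu^{-1}|\zeta|^{N_\nu+1}).$$
For odd $N_\nu$, the amplitude of $\mathcal R$ is smooth at $k=0$. For even $N_\nu$, formula (1.3) gives
$$\delta=\tfrac{i}2\varkappa_\nu\log(\varsigma_\nu k)+\text{const}+O(|k\log k|).$$

Let $m_\nu(k)$ be the solution, normalized at infinity, of the RH problem in the $k$-plane with the exact jumps of $M^{(1)}$ on the four segments at $z_\nu$. At an edge only two segments are present, and we add the other two by (4.2).

In the variable $\zeta$, these jumps differ from those of the model with parameters $(N_\nu,\varsigma_\nu,\rho_\nu,s_\nu)$ by $O(T_\nu^{-1}\log t\;e^{-c|\zeta|^{N_\nu}})$. Small-norm theory, applied to $m_\nu\mathsf m^{-1}$, shows that $m_\nu$ exists and is unique. On a small fixed circle enclosing the segments,
$$m_\nu=I+\frac{\mathsf m^{[1]}}{T_\nu k}+O(T_\nu^{-2}\log t). \tag{4.7}$$
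The same theory in $L^{16}$ gives $|m_\nu|\le C\operatorname{dist}(k,\text{rays})^{-1/16}$ inside the circle.

At an edge, uniqueness gives $m_\nu(-k)=J(\tilde\gamma_j)m_\nu(k)J(\tilde\gamma_j)^{-1}$. Since $k_+=-k_-$ on the gap, $Bm_\nu$ has the correct gap jump. Thus in all cases $Bm_\nu$ is an exact local parametrix in a fixed disc about $z_\nu$.

### 4.4 The small-norm and $\bar\partial$ problems

Put $M^{rh}=\mathcal EB$ outside the discs and $M^{rh}=\mathcal EBm_\nu$ inside. Here $\mathcal E$ is normalized at infinity, and on the circles it satisfies
$$\mathcal E_{\rm out}=\mathcal E_{\rm in}\,Bm_\nu B^{-1}.$$
By (4.7) and Lemma 2.1, this is a small-norm problem with analytic jumps. So $\mathcal E$ is bounded, and
$$\mathcal E^{[1]}=\sum_\nu\frac1{T_\nu}\operatorname*{Res}_{z=z_\nu}\frac{B\,\mathsf m^{[1]}B^{-1}}{k}+O(t^{-2/N}\log t).$$
Each pole is simple, and $(z-z_\nu)/k\sim\epsilon_\nu/f'$ as $z\to z_\nu$ in $\Sigma$. Using $B^{-1}=\sigma_3B^\dagger\sigma_3$ on $\Sigma$, we get
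$$-i\mathcal E^{[1]}\sigma_3=\sum_\nu\frac{\epsilon_\nu}{T_\nu}\,\mathcal A_\nu H[\mathsf m]\,\mathcal A_\nu^\dagger+O(t^{-2/N}\log t),\qquad \mathcal A_\nu=\lim_{z\to z_\nu}\frac B{\sqrt{f'}} . \tag{4.8}$$

Finally, $Z=M^{(1)}(M^{rh})^{-1}$ has no jumps or poles. It is locally square integrable, so its point singularities are removable for the equation
$$\bar\partial Z=Z\mathcal W,\qquad \mathcal W=M^{rh}\,\bar\partial\mathcal G\,(M^{rh})^{-1}.$$
By (4.4) and the bound on $m_\nu$, we have $\|\mathcal W\|_{L^1\cap L^4}=O(t^{-\infty})$. The solid Cauchy transform maps $L^1\cap L^4$ into $L^\infty$. Hence $Z$ is bounded, and its $1/z$ coefficient along the imaginary axis is $O(t^{-\infty})$.

## 5. Proofs of the theorems

### Proof of Theorem 1.4

For large imaginary $z$, we have $M=Z\mathcal EBe^{\delta\sigma_3}$. The diagonal factor does not affect the $(1,2)$ entry of the $1/z$ coefficient. So $q-q^{(\xi_0)}$ is twice the $(1,2)$ entry of (4.8), up to $O(t^{-\infty})$. Since $\mathcal A_\nu=\sigma_1\overline{\mathcal A_\nu}\sigma_1$, this is (1.7).

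If there is no stationary point, then $\mathcal E=I$. If no order exceeds $2$, the stationary points and all constants vary continuously with $\xi_0$, which gives the stated uniformity.

At an edge, the argument for (2.4) applied to $B$ gives $A_\nu=\iota e^{i\tilde\gamma_j}\tilde A_\nu$. Together with (4.3) and (1.6), this yields (1.8). The matrix $B/\sqrt{f'}$ is analytic and uniformly bounded in $k$, and its determinant $1/f'$ has a simple zero at $k=0$. Hence $|\mathcal A_\nu|\ge c$. All four entries of $\mathcal A_\nu$ have the same modulus, so $|A_\nu\tilde A_\nu|\asymp1$. ∎

### Proof of Theorem 1.3

**(a)** Every edge has order at least $3$, and Lemma 2.4 gives $N_*\le2m-1$. Proposition 3.1 bounds $H[M]-H[M^\circ]$ from above. Applied to the dual pair and combined with (2.6), it bounds the same matrix from below. The $(1,2)$ entry gives (1.5).

**(b)** Let $E$ be the edge, $\xi_0=V(E)$ and $N=N_*$. For a small fixed $\eta>0$, choose $x$ so that
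$$\varsigma s<0,\qquad |s|^{N/(N-1)}=\eta\log t .$$
We show that $q$ is then much closer to $q^{(\xi_0)}$ than $q^{(x/t)}$ is.

By (4.5), (4.6) and Gronwall's inequality,
$$|\mathsf m|\le C\exp\big(2|s||\zeta|+C|s|^{N/(N-1)}\big).$$
Insert this into the Cauchy representation of $\mathsf m$. Its jumps are analytic and carry the factor $e^{-c|\zeta|^N}$, so $\|\mathsf m\|_\infty\le Ct^{C\eta}$. The estimates of Section 4 therefore remain valid with an extra factor $t^{C\eta}$. At the other stationary points $s_\nu\to0$, because their orders are lower.

Put $k_0=(\eta\log t/t)^{1/N}$. For small $\eta$ and large $t$, (1.8) and (4.6) give
$$|q-q^{(\xi_0)}|\le Ct^{-1/N}|s|^{(N+1)/(N-1)}=C\eta\,k_0\log t, \tag{5.1}$$
with $C$ independent of $\eta$.

Now interpolate $\log\mu$ linearly between its values for $\xi_0$ and $\xi=x/t$, keeping $(x,t)$ fixed. Let a dot denote the derivative along this path. The matrix $\dot M^\circ(M^\circ)^{-1}$ has no poles and no gap jumps. Its jump on $\Sigma$ is $\log(\mu_\xi/\mu_{\xi_0})\,B\sigma_3B^{-1}$. Hence
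$$\frac{}{}2\dot H[M^\circ]_{12}=\frac2\pi\int_\Sigma\log\frac{\mu_\xi}{\mu_{\xi_0}}\,B_{11}B_{12}\,dz .$$

Near $E$, the two weights differ on an interval of $p$-length comparable to $k_0$, and $1-|r|^2\asymp k^2$ there. Near the other stationary points they differ on intervals of length $O(k_0^{(N-1)/(N-2)})$, which contribute $o(k_0)$.

Along the path, $\tilde\gamma$ and $\log\tilde\tau$ change by $o(1)$. By Lemma 2.1, $B_{11}B_{12}\,dz=(A\tilde A+o(1))\,dk$ on the interval at $E$. Therefore
$$|q^{(\xi)}-q^{(\xi_0)}|\ge c\,k_0\log t,$$
with $c$ independent of $\eta$. Choosing $\eta$ small and comparing with (5.1) proves (b).

**(c)** Requiring $F$ to have a zero of multiplicity $m-1$ at $E$ imposes $m-1$ linear conditions on the $m$ real numbers $\xi,\alpha_2,\dots,\alpha_m$. So there is a nonzero solution. Every nonzero solution has $\alpha_m\ne0$, since otherwise the count in Lemma 2.4 would allow at most $m-2$ zeros on $\Sigma$. The solution space is thus one-dimensional. The same lemma excludes any other stationary point. ∎

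### Proof of Theorem 1.5

The function $V$ is continuous, and $V\sim-12\beta z^2$ at infinity. By Lemma 2.4 it takes each value at most twice. Let $z_*$ be a maximum point. Each value below the maximum is taken at least once on either side of $z_*$, and hence exactly once. So $z_*$ is unique, and $V$ is strictly monotone on each side of it.

For $\xi_0<\xi_*$ there are two distinct roots. By Lemma 2.4, any root in $\Sigma$ is then a simple zero of $F$. This gives order $2$ inside a band and order $3$ at an edge.

If $z_*\in\Sigma$, we claim that it is a double zero of $F$. Inside a band this is clear. At an edge, a simple zero would make $-g'/f'-\xi_*$ change sign. On the gap side, $V$ is an average of $-g'/f'$ with weight $|f'|$, so $V-\xi_*$ would change sign too. This contradicts maximality. The order of $z_*$ is therefore $3$ inside a band and $5$ at an edge. Theorem 1.4 now gives the three regimes.

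Finally, write $-g'/f'=\alpha V_2+\beta V_3$. Lemma 2.4 with $m=2$ shows that $V_2'\ne0$ on $\Sigma$. So a given edge $E$ is a double zero of some $F(\cdot\,;\xi)$ exactly when
$$\alpha/\beta=-V_3'(E)/V_2'(E).$$
A double zero on $\Sigma$ must be $z_*$, which is unique. The $2n+2$ edges therefore give $2n+2$ distinct ratios. ∎
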